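\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\R}{\mathbb{R}}
\newcommand{\core}{C_0^{\infty}(\Omega)}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\form}{\mathbf{a}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A direct proof of Pinchover's Liouville-type theorem
for Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Pinchover states that a subsolution $\psi\nleq0$ of a
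nonnegative symmetric operator $P_0$ is a ground state if it is suitably
dominated by the ground state of a critical operator $P_1$. We give a
short proof of the full theorem which starts from the definition of a
ground state and uses neither null sequences nor Green functions. If $v$
is a positive solution of $P_0u=0$, then the gradient of $(\psi/v-1)_+$
gives a Hardy weight for $P_1$, and so it vanishes. Applied in the whole
domain, this observation shows that $\psi$ is the unique positive
solution up to a constant factor. Applied outside a compact set, it shows
that $\psi$ has minimal growth.
\end{abstract}

\section{Introduction}\label{secint}

Throughout, $\Omega$ is a domain in $\R^d$, $d\geq1$, and all functions
are real valued. We work with operators
\begin{equation}\label{eqP}
P=-\nabla\cdot(A\nabla)+V,
\end{equation}
where $A$ is a measurable field of symmetric matrices, and each compact
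$K\subset\Omega$ has a constant $\mu_K>1$ with
\begin{equation}\label{eqell}
\mu_K^{-1}|\xi|^2\leq|\xi|_A^2:=A(x)\xi\cdot\xi\leq\mu_K|\xi|^2
\qquad (x\in K,\ \xi\in\R^d).
\end{equation}
The potential $V$ lies in $L^p_\loc(\Omega)$ for some $p>d/2$. For $d=1$
it is understood that $p\geq1$, so that the bilinear form of $P$,
\[
\form(u,\zeta):=\int(A\nabla u\cdot\nabla\zeta+Vu\zeta)\dx,
\]
makes sense. We write $u_+:=\max\{u,0\}$.

\begin{definition}\label{defsol}
Let $U\subset\Omega$ be open. A function $u\in H^1_\loc(U)$ is a
\emph{subsolution} of $P$ in $U$ if $\form(u,\zeta)\leq0$ whenever
$0\leq\zeta\in C_0^\infty(U)$. It is a \emph{supersolution} if the
opposite inequality holds, and a \emph{solution} if both hold. The set of
positive solutions in $U$ is denoted by $\cone_P(U)$, and
\[
\lambda_0(P,\Omega):=\sup\{\lambda\in\R\mid
\cone_{P-\lambda}(\Omega)\neq\emptyset\}.
\]
\end{definition}

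\begin{definition}[\cite{Ag83}]\label{defgs}
A function $\varphi\in\cone_P(\Omega)$ is a \emph{ground state} of $P$ if
it has \emph{minimal growth at infinity}. This means that for some
nonempty $K\Subset\Omega$, every smoothly bounded open set $K_1$ with
$K\Subset K_1\Subset\Omega$, and every
$v\in\cone_P(\Omega\setminus\overline{K_1})\cap C(\Omega\setminus K_1)$,
\[
\varphi\leq v\ \text{ on }\partial K_1\quad\Longrightarrow\quad
\varphi\leq v\ \text{ in }\Omega\setminus K_1.
\]
An operator which has a ground state is called \emph{critical} in
$\Omega$.
\end{definition}

\begin{example}\label{explane}
For $d\leq2$ the constant $1$ is a ground state of $-\Delta$ in $\R^d$.
Two Liouville theorems for $H=-\Delta+V$ hold in these dimensions. If $H$
has a bounded solution which changes sign, then $\lambda_0(H,\R^d)<0$
(Berestycki, Caffarelli and Nirenberg \cite{BCN}). If $H$ has a bounded
positive solution, then $H$ is critical (Damanik, Killip and Simon
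\cite{DKS}).
\end{example}

Pinchover \cite{P07} found a comparison theorem, Theorem~\ref{mainthm}
below, which contains both results. His proof transfers a \emph{null
sequence}, that is, a locally normalized sequence of test functions whose
energy tends to zero, from one operator to another. The transfer is
brief, but it depends on three results of Pinchover and Tintarev
\cite{PT06}:
\begin{itemize}
\item a critical operator has a null sequence which converges to its
ground state locally uniformly away from one point;
\item a nonnegative operator which has a null sequence is critical;
\item limits of null sequences are multiples of the ground state.
\end{itemize}
Their proofs draw on Green functions, on the perturbation theory of
subcritical operators, and on a compactness argument. One also has to know
that the positive part of a subsolution is a subsolution.

The later versions of the theorem for quasilinear equations
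\cite{PTT,PP} and for graphs \cite{DKP} are also based on null sequences.
The comparison theorems of Arapostathis, Biswas and Ganguly \cite{ABG} and
of Ganguly and Pinchover \cite{GP} are proved by other methods and cover
nonsymmetric operators. However, they impose additional conditions relating
the two potentials, and so they do not contain the original result.

The aim of this note is to prove that result directly from
Definition~\ref{defgs}.

\begin{theorem}[{\cite[Theorem~1.7]{P07}}]\label{mainthm}
Let $P_j=-\nabla\cdot(A_j\nabla)+V_j$, $j=0,1$, be operators on $\Omega$
with coefficients as above. Suppose that
\begin{itemize}
\item[(i)] $P_1$ has a ground state $\varphi$ in $\Omega$;
\item[(ii)] $\lambda_0(P_0,\Omega)\geq0$, and $\psi\in H^1_\loc(\Omega)$
is a subsolution of $P_0$ in $\Omega$ with $\psi_+\neq0$;
\item[(iii)] for some constant $C>0$, in the sense of quadratic forms,
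\begin{equation}\label{eqdom}
\psi_+^2A_0\leq C\varphi^2A_1\qquad\text{a.e. in }\Omega.
\end{equation}
\end{itemize}
Then $\psi$ is a ground state of $P_0$, so that $P_0$ is critical in
$\Omega$. Every positive supersolution of $P_0$ in $\Omega$ is a constant
multiple of $\psi$, the cone $\cone_{P_0}(\Omega)$ is one-dimensional, and
$\lambda_0(P_0,\Omega)=0$.
\end{theorem}

Our argument runs in the direction opposite to that of \cite{P07}. No
sequence is carried from $P_1$ to $P_0$. Instead, one explicit weight is
carried from $P_0$ to $P_1$, where it is forced to vanish. This gives
positivity, uniqueness and minimal growth by the same computation, so no
criterion for the criticality of $P_0$ is needed. Apart from local elliptic
theory, the only result we quote is the Allegretto--Piepenbrink theorem,
which is used in \cite{P07} and \cite{PT06} as well.

The ingredients are not new. The energy estimate for the quotient $\psi/v$
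is the device of \cite{BCN}, where it is combined with cutoff functions in
$\R^d$. Comparison principles related to Proposition~\ref{propcomp}, under
decay conditions of integral type, were proved by Agmon \cite{Ag85} and by
Pinchover and Tintarev \cite[Theorem~6.2]{PT08}. Hardy weights formed from
the quotient of two solutions are the subject of \cite{DFP}. The absence
of Hardy weights for critical operators (Lemma~\ref{lemhardy}) is standard,
and so is the use of the Allegretto--Piepenbrink theorem in its proof; see
\cite{PT06,PP,HPR}. What we add is the observation that this one elementary
implication, applied only to $P_1$, is enough for the whole theorem.

Section~\ref{secpre} lists the quoted facts and proves two short lemmas.
Theorem~\ref{mainthm} is proved in Section~\ref{secpf}, and
Section~\ref{secopen} raises two questions about the method.

\section{Preliminary results}\label{secpre}

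We use two local facts, both elementary when $d=1$. First, solutions are
continuous, and a nonnegative solution in a domain is either zero or
positive at every point \cite[Theorems~3.14 and~4.11]{MZ}. Second, the
\emph{strong minimum principle} holds: a continuous supersolution of
$-\nabla\cdot(A\nabla)$ in $\Omega$ which attains its minimum is constant
(apply \cite[Theorem~8.19]{GT} in relatively compact subdomains).

We also use the Allegretto--Piepenbrink theorem, in the form due to Agmon
\cite{Ag83}; see also \cite{PP}.

\begin{theorem}\label{thmAP}
For an operator \eqref{eqP} the following are equivalent:
\begin{itemize}
\item[(a)] $\lambda_0(P,\Omega)\geq0$;
\item[(b)] $\form(w,w)\geq0$ for all $w\in\core$;
\item[(c)] $\cone_P(\Omega)\neq\emptyset$.
\end{itemize}
\end{theorem}

\begin{remark}
Criticality plays no part in this theorem. We recall the usual construction
for (b)$\Rightarrow$(c). On an exhaustion $\{\Omega_k\}$ of $\Omega$, one
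solves the coercive problems $(P+1/k)u_k=f_k$ in $H^1_0(\Omega_k)$, with
nonzero $0\leq f_k\in C_0^\infty(\Omega_k\setminus\overline{\Omega_{k-1}})$.
The $u_k$ are positive. One normalizes them at a fixed point and passes to
a limit by Harnack's inequality.
\end{remark}

For open $U\subset\Omega$ put $\alg(U):=H^1_\loc(U)\cap L^\infty_\loc(U)$.
This space is closed under products and positive parts. It contains $1/v$
whenever $v\in H^1_\loc(U)$ is locally bounded below by positive constants.
Its compactly supported members will be called \emph{test functions}. They
may replace $C_0^\infty(U)$ in Definition~\ref{defsol}. Indeed,
$Vu\in L^1_\loc(U)$, and the mollifications of a test function converge to
it in $H^1$ and boundedly almost everywhere.

The first lemma is the weak form of Lagrange's identity.

\begin{lemma}\label{lemlag}
If $u,v,\eta\in H^1_\loc(U)$, and $u\eta$, $v\eta$ are test functions, then
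\begin{equation}\label{eqlag}
\form(u,v\eta)-\form(v,u\eta)
=\int_U A(v\nabla u-u\nabla v)\cdot\nabla\eta\dx.
\end{equation}
\end{lemma}

\begin{proof}
Expand the two integrands on the left by the product rule. The terms
$Vuv\eta$ cancel. So do the terms $\eta A\nabla u\cdot\nabla v$, since $A$
is symmetric.
\end{proof}

The second lemma is the only place where the minimal growth of $\varphi$ is
used.

\begin{lemma}\label{lemhardy}
Let $\varphi$ be a ground state of $P$ in $\Omega$. If $W\geq0$ is
measurable and
\begin{equation}\label{eqhardy}
\int_\Omega Ww^2\dx\leq\int_\Omega\varphi^2|\nabla w|_A^2\dx
\qquad\text{for all }w\in\core,
\end{equation}
then $W=0$ almost everywhere.
\end{lemma}

\begin{proof}
Decreasing $W$ preserves \eqref{eqhardy}, so we may assume that $W$ is
bounded and has compact support. Let $L:=-\nabla\cdot(\varphi^2A\nabla)$.
By \eqref{eqhardy} and Theorem~\ref{thmAP}, there is a positive solution
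$h$ of $Lh=Wh$ in $\Omega$.

For $\zeta\in\core$, apply \eqref{eqlag} with $u=\varphi h$, $v=\varphi$
and $\eta=\zeta/\varphi$. Since $\form(\varphi,h\zeta)=0$, we get
\[
\form(\varphi h,\zeta)
=\int_\Omega\varphi^2A\nabla h\cdot\nabla(\zeta/\varphi)\dx
=\int_\Omega Wh\,\zeta/\varphi\dx.
\]
Thus $\varphi h$ is a positive solution of $P$ outside $\supp W$.

Choose $K_1\supset\supp W$ as in Definition~\ref{defgs}, and normalize $h$
by $\min_{\overline{K_1}}h=1$. Then $\varphi\leq\varphi h$ on
$\partial K_1$, and hence in $\Omega\setminus K_1$. So $h\geq1$ in all of
$\Omega$, with equality at some point. As $Lh\geq0$, the strong minimum
principle gives $h=1$. Therefore $W=Lh=0$.
\end{proof}

\section{Proof of Theorem~\ref{mainthm}}\label{secpf}

All assertions of the theorem come from the next proposition, in which
$F=U=\Omega$ is allowed.

\begin{proposition}\label{propcomp}
Let $\varphi$ be a ground state of $P_1$, and let $\psi$ be a subsolution
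of $P_0$ in $\Omega$ satisfying \eqref{eqdom}. Let $v$ be a supersolution
of $P_0$ in an open set $U\subset\Omega$, locally bounded below in $U$ by
positive constants. Suppose that $\psi\leq v$ in $U\setminus F$, where
$F\subset U$ is closed in $\Omega$. Then
\[
g:=\begin{cases}(\psi/v-1)_+&\text{in }U,\\
0&\text{in }\Omega\setminus U\end{cases}
\]
is almost everywhere equal to a constant.
\end{proposition}

\begin{proof}
By \eqref{eqdom} and \eqref{eqell}, $\psi_+$ is locally bounded. Hence
$g=(\psi_+/v-1)_+\in\alg(U)$. Since $g$ vanishes on the open set
$\Omega\setminus F$, it belongs to $\alg(\Omega)$. Put $E:=\{g>0\}$. Almost
everywhere, $\nabla g=0$ outside $E$, and
\begin{equation}\label{eqE}
v\nabla\psi-\psi\nabla v=v^2\nabla g,\qquad v\leq\psi_+,\qquad
vg\leq\psi_+\qquad\text{on }E.
\end{equation}
Define $W:=v^2|\nabla g|_{A_0}^2$ on $E$, and $W:=0$ elsewhere. Then
$W\in L^1_\loc(\Omega)$.

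Let $w\in\core$ and $\eta:=gw^2$. The functions $v\eta=(\psi-v)_+w^2$ and
$\psi\eta=\psi_+gw^2$ are nonnegative test functions in $U$, supported in
the compact set $F\cap\supp w$. Since $\psi$ is a subsolution and $v$ is a
supersolution, \eqref{eqlag} for $P_0$ with $u=\psi$ gives
\[
0\geq\int_Ev^2A_0\nabla g\cdot\nabla(gw^2)\dx
=\int_\Omega Ww^2\dx+2\int_EA_0(wv\nabla g)\cdot(vg\nabla w)\dx.
\]
By the Cauchy--Schwarz inequality, \eqref{eqE} and \eqref{eqdom},
\[
\int_\Omega Ww^2\dx\leq4\int_\Omega\psi_+^2|\nabla w|_{A_0}^2\dx
\leq4C\int_\Omega\varphi^2|\nabla w|_{A_1}^2\dx.
\]
Lemma~\ref{lemhardy}, applied to $P_1$ and $W/(4C)$, shows that $W=0$. Thus
$\nabla g=0$ almost everywhere in the connected set $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
\emph{Positivity and uniqueness.} Let $v$ be a supersolution of $P_0$ in
$\Omega$ which is locally bounded below by positive constants. Since
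$\psi_+\neq0$, we can rescale $v$ so that $\psi>v$ on a set of positive
measure. By Proposition~\ref{propcomp} with $F=U=\Omega$, the function
$(\psi/v-1)_+$ is then a positive constant. Hence $\psi$ is a positive
multiple of $v$.

By (ii) and Theorem~\ref{thmAP} we may take $v\in\cone_{P_0}(\Omega)$, and
so $\psi\in\cone_{P_0}(\Omega)$. If $u$ is any positive supersolution, the
choice $v=u+\psi$ now shows that $u$ is a multiple of $\psi$. In
particular, $\cone_{P_0}(\Omega)$ is one-dimensional. For $\lambda>0$, an
element of $\cone_{P_0-\lambda}(\Omega)$ would be a positive supersolution
of $P_0$ which is not a solution. There is no such function, so
$\lambda_0(P_0,\Omega)=0$.

\emph{Minimal growth.} Let $K_1\Subset\Omega$ be open and nonempty, and put
$U:=\Omega\setminus\overline{K_1}$. Suppose that
$v\in\cone_{P_0}(U)\cap C(\Omega\setminus K_1)$ and that $\psi\leq v$ on
$\partial K_1$. For $t>1$ the set
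\[
F:=\{x\in\Omega\setminus K_1\mid\psi(x)\geq tv(x)\}
\]
is closed in $\Omega$. It lies in $U$, because $0<\psi\leq v<tv$ on
$\partial K_1$. Apply Proposition~\ref{propcomp} to $tv$. The resulting
constant is zero, since $g=0$ on $K_1$. Thus $\psi\leq tv$ in $U$ for every
$t>1$, and so $\psi\leq v$ in $U$. Hence $\psi$ is a ground state of $P_0$.
\end{proof}

\begin{remark}
Minimal growth is often defined by comparison with continuous positive
supersolutions rather than solutions. The last paragraph applies to such
$v$ without change, so the theorem holds under either convention.
\end{remark}

\begin{remark}
The proof makes no use of the Euclidean structure. The local facts of
Section~\ref{secpre} hold in charts, and \cite{Ag83} treats Riemannian
manifolds. The same argument therefore gives the version of
Theorem~\ref{mainthm} on a connected noncompact Riemannian manifold which
is noted in \cite{P07}.
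\end{remark}

\section{Open problems}\label{secopen}

Linearity and symmetry enter the proof through \eqref{eqlag} and through the
quadratic form in Theorem~\ref{thmAP}. We do not know how far the method
survives without them.

\begin{problem}
Theorem~\ref{thmAP} has an analogue for the $p$-Laplacian with a potential
\cite{PP}. Can the comparison theorems of \cite{PTT,PP} be deduced from it
by exhibiting a single Hardy weight, as in Proposition~\ref{propcomp}?
\end{problem}

\begin{problem}
Is there a version of Proposition~\ref{propcomp} for nonsymmetric operators
which avoids the conditions on the potentials imposed in \cite{ABG,GP}?
This would bear on \cite[Problem~5]{P07}.
\end{problem}

\end{document}
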